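# Unsupervised learning of phase transitions: the optimal variational autoencoder for the Ising and XY models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a variational autoencoder learns from Ising and XY configurations at the global minimum of its loss, without restricting its architecture or latent dimension. At a single temperature, it starts to use its latent space exactly when the weight of the Kullback-Leibler term falls below the largest eigenvalue of principal component analysis. When this weight is proportional to the volume, the optimal encoder on a large finite lattice depends on a configuration only through its magnetization, and we find it in closed form. For weights between order one and the volume, the reconstruction loss per site converges to an explicit function of the spontaneous magnetization. This loss therefore detects magnetic order, but it is not a universal indicator: it is constant across the Kosterlitz-Thouless transition. The onset threshold of the latent space does detect that transition.

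## I. Introduction

A symmetry-breaking transition is described by an order parameter, and finding this parameter usually requires insight into the model. Unsupervised learning tries to obtain it from samples alone. Wang recovered the Ising magnetization by principal component analysis (PCA) [1]. Wetzel trained variational autoencoders (VAEs) [2] on Ising and XY configurations [3]. He observed that the latent variables track the order parameter, and he proposed the reconstruction loss as a universal indicator of phase transitions. Later numerical work has extended these observations [4].

The theory is less complete. Minimizing the VAE loss is a rate-distortion problem [5,6]. For binary Markov fields, the rate-distortion function is known exactly at small Hamming distortion [7], but a narrow bottleneck operates at the opposite end of the curve. There the main question has been when the latent variable *collapses*, meaning that it carries no information. A spectral threshold for collapse appears in clustering [8] and in linear VAEs [9]. Recent work obtains it for nonlinear Gaussian VAEs [10] and for general likelihoods with affine decoders [11]. These last two results concern local stability and do not identify the global optimum.

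Two further results are close to ours. Gordon et al. related the information bottleneck between separated regions to the most relevant operators of a field theory [12]. Biroli, Welling and Vitelli identified a successful VAE with a mean-field factorization and showed that a low-rate VAE cannot reproduce the two-dimensional Ising distribution [13]. This leaves open what the best VAE learns on a short-range model, and what loss it attains.

In this work we answer both questions when the Kullback-Leibler weight is large.

- Theorem 1 shows that, for ferromagnets, the PCA eigenvalue is the exact global collapse threshold.
- Theorems 2 and 3 show that the optimal encoder is a function of the magnetization, and compute it.
- Theorem 4 gives the reconstruction loss at each temperature, and so decides which transitions it can detect.

All results are analytical.

## II. Models

Both models live on the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $L$ even and $N=L^d$ sites. The spins $s_i$ are unit vectors in $\mathbb R^n$. At temperature $0<T<\infty$ their law is
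$$\mu_T(ds)\propto\exp\Big(\frac1T\sum_{\langle ij\rangle}s_i\cdot s_j\Big)\prod_i ds_i .$$
We write $M=N^{-1}\sum_i s_i$ for the magnetization and $c_{ij}=\mathbb E[s_i\cdot s_j]/n\ge0$ for the correlations.

Let $B_i$ be the cube of radius $r$ around $i$, and let $\eta_i$ be the conditional mean of $s_i$ given all spins outside $B_i$. It depends only on the spins adjacent to $B_i$. Let $m_r$ be the value of $|\eta_i|$ when these spins are aligned. Correlation inequalities give, for the Ising model [14] and the XY model [15],
$$|\eta_i|\le m_r,\qquad m_r\downarrow m=m(T)<1\quad(r\to\infty). \tag{1}$$
The limit $m$ is the spontaneous magnetization.

### A. Ising Model

Here $n=1$, and $m>0$ exactly when $T<T_c$. In two dimensions $m=(1-\sinh^{-4}(2/T))^{1/8}$ below $T_c$ [16]. Reversing one sublattice transfers all our results to the antiferromagnet and its staggered magnetization.

We use three known facts.

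1. Every translation-invariant infinite-volume Gibbs state is a mixture of the plus and minus states [17].
2. For $d=2$, $T<T_c$ and free boundary conditions, the probability that $M$ lies in a given closed subinterval of $(-m,m)$ tends to zero [18].
3. On any finite ferromagnetic graph, let $\langle\cdot\rangle_k$ be the expectation after tilting by $e^{k\cdot s}$, with $k\in\mathbb R^N$. Then
$$0\le\langle s_j\mid s_i=1\rangle_k-\langle s_j\mid s_i=-1\rangle_k\le2c_{ij}. \tag{2}$$
The lower bound is the FKG inequality. The upper bound is Theorem 1.1 of Ding, Song and Sun [19].

### B. XY Model

Here $n=2$ and $s_i=(\cos\theta_i,\sin\theta_i)$. In two dimensions $m=0$ at every temperature [14]. For $d\ge3$, whenever the free energy is differentiable in $T$, every translation-invariant Gibbs state is a mixture of rotations of the aligned state [20]. This excludes at most countably many temperatures.

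We call the remaining temperatures *admissible*. For the Ising model and the two-dimensional XY model, every temperature is admissible.

## III. Methods

*Principal component analysis* diagonalizes the covariance matrix of $s\in\mathbb R^{nN}$. Its largest eigenvalue $\lambda_1$ is that of $(c_{ij})$. On the torus, the Perron-Frobenius theorem gives $\lambda_1=N\,\mathbb E|M|^2/n$. We also define $\lambda_\perp$ as the maximum of $\mathbb E(v\cdot s)^2$ over unit vectors $v$ with $\sum_iv_i=0$.

**Lemma 1.** *At an admissible temperature, as $L\to\infty$, we have $|M|\to m$ in probability, $\lambda_1/N\to m^2/n$ and $\lambda_\perp/N\to0$. Moreover,*
$$\lim_{r\to\infty}\limsup_{L\to\infty}\mathbb E|\eta_0-M|^2=0. \tag{3}$$

*Proof.* We first show that $\liminf\mathbb E|M|^2\ge m^2$. This is trivial if $m=0$. For the two-dimensional Ising model it follows from fact 2, since closing the boundary increases correlations.

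For $d\ge3$, let $M_B$ be the mean spin in a fixed cube $B$, and put $f_B(k)=|B|^{-1}\sum_{x\in B}e^{ik\cdot x}$. Every local limit of $\mu_T$ is a translation-invariant Gibbs state, hence a mixture of states with magnetization of length $m$. Thus $\liminf\mathbb E|M_B|^2\ge m^2$. The infrared bound $\hat c(k)\le \mathrm{const}\cdot T/|k|^2$ for $k\neq0$ [21] gives
$$\limsup_L\big(\mathbb E|M_B|^2-\mathbb E|M|^2\big)\le \mathrm{const}\cdot T\int_{[-\pi,\pi]^d}\frac{|f_B(k)|^2}{|k|^2}\,dk .$$
The integral vanishes as $B\uparrow\mathbb Z^d$, which proves the claim.

For $j\notin B_0$ we have $\mathbb E[\eta_0\cdot s_j]=\mathbb E[s_0\cdot s_j]$. Hence, at fixed $r$,
$$0\le\mathbb E|\eta_0-M|^2=\mathbb E|\eta_0|^2-\mathbb E|M|^2+o(1)\le m_r^2-\mathbb E|M|^2+o(1).$$
This proves (3) and $\mathbb E|M|^2\to m^2$. Together with $|M|\le m_r+|M-\eta_0|$, it gives $|M|\to m$ in probability.

Finally, if $|v|=1$ and $\sum_i v_i=0$, then
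$$v\cdot s=\sum_iv_i\cdot(s_i-\eta_i)+\sum_iv_i\cdot(\eta_i-M).$$
Terms of the first sum are uncorrelated at sup-distance greater than $2r+1$. Therefore $\lambda_\perp\le2(4r+3)^d+2N\,\mathbb E|\eta_0-M|^2$, and (3) gives $\lambda_\perp/N\to0$. ∎

*A variational autoencoder* consists of a prior $p(dz)$, an encoder $q(dz|s)$ and a decoder with outputs $a_i(z)$ in the closed unit ball of $\mathbb R^n$. As in [3], the loss per site is the cross-entropy $-\ln\frac{1+a_is_i}{2}$ for Ising spins and the squared error $\frac12|s_i-a_i|^2$ for XY spins. In the XY case the restriction to the ball costs nothing, because projecting onto it lowers the loss.

Both losses have the form
$$\ell(s_i,a_i)=\ell_0+\Lambda(g_i)-g_i\cdot s_i ,$$
where we call $g_i$ the *field*:

| | $g$ | $\Lambda(g)$ | $\ell_0$ | $\ell_*(x)$ |
|---|---|---|---|---|
| Ising | $\operatorname{artanh}a$ | $\ln\cosh g$ | $\ln2$ | $-\sum_\pm\frac{1\pm x}2\ln\frac{1\pm x}2$ |
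| XY | $a$ | $\frac12\lvert g\rvert^2$ | $\frac12$ | $\frac12(1-\lvert x\rvert^2)$ |

The Ising values $a=\pm1$ are understood as limits. This formula extends $\ell(x,a)$ affinely to all $x$ in the unit ball, and $\ell_*(x)=\ell(x,x)$. Pinsker's inequality (Ising) and completing the square (XY) give
$$\ell(x,a)\ge\ell_*(x)+\tfrac12|x-a|^2. \tag{4}$$

The training objective with weight $\beta>0$ is
$$\mathcal L=D+\beta R,\qquad D=\mathbb E\sum_i\ell(s_i,a_i(z)),\qquad R=\mathbb E\,\mathrm{KL}\big(q(\cdot|s)\,\|\,p\big).$$
Here $D$ is the reconstruction loss and $R$ is the rate. The data law $\mu$ is either a single $\mu_T$ or a *pooled* law, by which we mean a fixed finite mixture of temperatures. The training data in [3] were pooled over temperature.

A VAE is *optimal* if it minimizes $\mathcal L$ over all latent spaces, priors, encoders and decoders. It is *collapsed* if $R=0$, and the best collapsed VAE has loss $D_0=N\ell_0$. We will use the Donsker-Varadhan inequality
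$$\mathbb E f(s,z)\le R+\ln\int e^{f}\,d\mu\,dp . \tag{5}$$

*Optimality conditions* for $\mathcal L$ are classical in rate-distortion theory [6]. Let $\pi$ be the law of the output $a(z)$ under the prior, and set
$$W(s,a)=\exp\Big(\frac1\beta\sum_i\big[g_i\cdot s_i-\Lambda(g_i)\big]\Big),\qquad Z_\pi(s)=\int W(s,a)\,\pi(da).$$

**Lemma 2.** *Optimal VAEs exist. They all have the same function $Z=Z_\pi$, which is invariant under lattice translations and under $O(n)$. Their encoder is $q=pW/Z$. Furthermore,*
$$\Psi(a):=\mathbb E\big[W(s,a)/Z(s)\big]\le1$$
*for all $a$, with equality on the support of $\pi$.*

*Proof.* Rearranging the objective gives
$$\mathcal L=D_0-\beta\,\mathbb E\ln Z_\pi+\beta\,\mathbb E\,\mathrm{KL}(q\,\|\,pW/Z_\pi).$$
So optimality means that $q=pW/Z_\pi$ and that $\pi$ maximizes $\mathbb E\ln Z_\pi$. The function $W$ is continuous on a compact set, so a maximizer exists. Strict concavity of the logarithm and full support of $\mu$ make $Z$ unique and positive. Uniqueness implies the symmetries. Differentiating along $(1-\epsilon)\pi+\epsilon\delta_a$ gives $\Psi(a)\le1$, and $\int\Psi\,d\pi=1$ gives equality on the support. ∎

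## IV. Results

Theorems 1–4 hold for both models. We prove them first for the Ising model, in a notation that covers both. The four steps specific to Ising spins are marked (a)–(d), and Sec. IV B supplies their XY versions.

### A. Ising Model

We begin with the onset of learning.

**Theorem 1.** *Consider a zero-field ferromagnet on any finite graph, at a single temperature. Every VAE satisfies*
$$D\ge D_0-\lambda_1R. \tag{6}$$
*If $\beta>\lambda_1$, every optimal VAE is collapsed. If $\beta<\lambda_1$, none is, and a linear Gaussian VAE with one latent variable already has $\mathcal L<D_0$.*

*Proof.* The key estimate is
$$\ln\mathbb E\,e^{k\cdot s}\le\frac1{\lambda_1}\sum_i\Lambda(\lambda_1k_i)\qquad\text{for all }k\in\mathbb R^{nN}. \tag{7}$$

*(a) Proof of (7).* We have
$$\frac{d}{dt}\operatorname{artanh}\langle s_i\rangle_{tk}=\frac12\sum_jk_j\big(\langle s_j|s_i=1\rangle_{tk}-\langle s_j|s_i=-1\rangle_{tk}\big).$$
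Integrating over $t\in[0,1]$ and using (2) gives $|\operatorname{artanh}\langle s_i\rangle_k|\le\sum_jc_{ij}|k_j|$.

Let $F(k)$ be the left side of (7) minus the right side. It is bounded above, so $F(k)-\epsilon|k|^2/2$ attains its maximum for every $\epsilon>0$. At a maximizer,
$$\langle s_i\rangle_k=\tanh(\lambda_1k_i)+\epsilon k_i .$$
Hence $\lambda_1|k_i|<\sum_jc_{ij}|k_j|$ whenever $k_i\ne0$. If $k\ne0$, multiplying by $|k_i|$ and summing contradicts the definition of $\lambda_1$. So the maximum is at $k=0$, and letting $\epsilon\to0$ gives $F\le0$.

Now apply (5) to $f=\lambda_1^{-1}\sum_i[g_i\cdot s_i-\Lambda(g_i)]$. By (7), $\int e^fd\mu\le1$ for every $z$, which proves (6). In particular $\mathcal L\ge D_0+(\beta-\lambda_1)R$, so collapse is forced for $\beta>\lambda_1$.

For the converse, let $v$ be a unit first principal direction. Take $p=\mathcal N(0,1)$, $q=\mathcal N(\epsilon\,v\cdot s,1)$ and $g=\epsilon\lambda_1zv$. Then $R=\epsilon^2\lambda_1/2$, and $\Lambda(g)\le|g|^2/2$ gives
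$$\mathcal L-D_0\le\tfrac12\epsilon^2\lambda_1(\beta-\lambda_1)+\tfrac12\epsilon^4\lambda_1^3 .$$
This is negative for $\beta<\lambda_1$ and small $\epsilon$. ∎

The instability below $\lambda_1$ is the known part [8–11]. The global statement rests on (7), which for Ising spins is a form of entropic independence. It can also be obtained by inserting (2) into the general criteria of [22]; see [23] for a related use of (2).

The global statement fails for general data. Let $s=\pm(1,\dots,1)$ with probability $1/8$, and let $s$ be uniform otherwise. Then $\lambda_1=(N+7)/8$. If collapse were optimal, Lemma 2 would give $Z=1$ and $\mathbb EW\le1$. But $\mathbb EW\ge2^{N/\beta-4}$ at $a=(1,\dots,1)$, so collapse is not optimal for any $\beta<N/4$.

Next we identify what the encoder retains. Let $T_0$ be the lowest temperature in the data. Put $\Gamma=4d/T_0$ and $\kappa=\cosh^{-2}\Gamma$ for the Ising model, and $\Gamma=\kappa=1$ for the XY model.

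**Theorem 2.** *For single-temperature or pooled data on the torus, suppose that $\beta\ge4$ and*
$$\lambda_\perp\,e^{4\Gamma N/\beta}<\kappa\beta. \tag{8}$$
*Then in every optimal VAE the decoder output is almost surely the same at all sites, and the encoder depends on $s$ only through $M$. For admissible temperatures and $\beta=bN$ with any fixed $b>0$, the hypotheses hold for all large $L$.*

*Proof.* Let $\mathcal K$ be the compact set of maximizers of $\Psi$. It contains the support of $\pi$.

*(b) All fields in $\mathcal K$ satisfy $|g_i|\le\Gamma$.* As a function of a single output $a_i$,
$$\Psi=A_+(1+a_i)^{1/\beta}+A_-(1-a_i)^{1/\beta}.$$
Here $A_\pm>0$ is the sum, over configurations with $s_i=\pm1$, of $\mu/Z$ times the remaining factors of $W$. Since $\beta>1$, the maximum is interior and satisfies
$$e^{2g_i(1-1/\beta)}=A_+/A_- .$$
So $G=\max_{\mathcal K}\max_i|g_i|$ is finite. Flipping one spin changes $\mu$ by a factor of at most $e^{4d/T_0}$, and $Z$ by a factor of at most $e^{2G/\beta}$. Hence $G(1-1/\beta)\le2d/T_0+G/\beta$, which gives $G\le\Gamma$.

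Now work on the convex set $Q=\{g:|g_i|\le\Gamma\text{ for all }i\}$, where $\Lambda''\ge\kappa$. For $g\in Q$, let $\nu$ be the probability measure proportional to $\mu\,e^{g\cdot s/\beta}/Z$. As $s$ varies, each of $e^{g\cdot s/\beta}$ and $Z$ changes by a factor of at most $e^{2\Gamma N/\beta}$. Therefore $d\nu/d\mu\le e^{4\Gamma N/\beta}$.

For a unit vector $v$ with $\sum_iv_i=0$, it follows that
$$\partial_v^2\ln\Psi\le\frac{\operatorname{Var}_\nu(v\cdot s)}{\beta^2}-\frac\kappa\beta\le\frac{\lambda_\perp e^{4\Gamma N/\beta}-\kappa\beta}{\beta^2}<0 .$$
Thus $\ln\Psi$ is strictly concave on each slice of $Q$ on which $\sum_ig_i$ is fixed. The lattice translates of a maximizer are maximizers in the same slice, so they coincide. Hence every maximizer is spatially constant. For a constant field, $W$ depends on $s$ only through $M$, and so do $Z$ and $q=pW/Z$.

The last assertion follows from Lemma 1, since $\lambda_\perp$ of a mixture is at most its largest value over the components. ∎

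For the Ising model this also accounts for clusters in the latent space. On constant fields $\Psi$ is analytic, and by (b) it is not constant. So the decoder takes only finitely many values. The likelihood ratio between any two of them is strictly monotone in $M$. Unless it is collapsed, the encoder is therefore a one-to-one function of the magnetization.

At a single temperature the optimum can be written down. Put $\omega_1=\cosh$, $\omega_2=I_0$ (the modified Bessel function) and $u_n=\omega_n'/\omega_n$.

**Theorem 3.** *Fix an admissible temperature and let $\beta=bN$. If $b>m^2/n$, every optimal VAE is collapsed for large $L$. If $0<b<m^2/n$, then for large $L$ there is a number $\tau_L>0$ such that every optimal VAE has the form*
$$g_i(z)=b\tau_L\,\zeta(z),\qquad q(dz|s)=p(dz)\,\frac{e^{\tau_L\zeta(z)\cdot M}}{\omega_n(\tau_L|M|)}, \tag{9}$$
*where $\zeta(z)$ is a unit vector in $\mathbb R^n$ that is uniformly distributed under the prior. As $L\to\infty$, $\tau_L$ tends to the unique positive solution $\tau$ of*
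$$\Lambda'(b\tau)=m\,u_n(m\tau), \tag{10}$$
*and $D/N\to\ell_*\big(m\,u_n(m\tau)\big)$.*

*Proof.* The first claim follows from Theorem 1 and Lemma 1. Now let $b<m^2/n$. By Theorem 2, the maximizers of $\Psi$ have the form $g_i=bt\zeta$, with $|\zeta|=1$ and $0\le t\le\Gamma/b$. On such fields, $O(n)$ invariance gives
$$\Psi(t)=e^{-\Lambda(bt)/b}\;\mathbb E\big[\omega_n(t|M|)/Z\big].$$
The weight $1/Z$ varies by a factor of at most $e^{2\Gamma/b}$. So $|M|\to m$ in probability under the reweighted measure as well. Consequently
$$\ln\frac{\Psi(t)}{\Psi(0)}\;\longrightarrow\;\varphi(t)=\ln\omega_n(mt)-\frac{\Lambda(bt)}b ,$$
uniformly on $[0,\Gamma/b]$ together with two derivatives.

*(c) The function $\varphi$ has a unique maximum $\tau\in(0,\Gamma/b)$. It is the only positive solution of (10), and $\varphi''(\tau)<0$.* Write $\varphi'(t)=\tanh y(t)-\tanh bt$, with $y(t)=\operatorname{artanh}(m\tanh mt)$. The function $y$ is bounded, and
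$$y'(t)=\frac{m^2}{1+(1-m^2)\sinh^2mt}$$
decreases strictly from $m^2>b$. So $y(t)-bt$ has exactly one positive zero $\tau$. It changes sign there from plus to minus, with negative slope. Also $b\tau<\operatorname{artanh}m\le2d/T<\Gamma$.

By uniform convergence, all maximizers of $\Psi(t)$ approach $\tau$. For large $L$, $\ln\Psi$ is strictly concave in a fixed neighbourhood of $\tau$. Hence there is exactly one maximizer $\tau_L$, and $\tau_L\to\tau$. Thus $g_i=b\tau_L\zeta$, and $Z$ is proportional to $\int e^{\tau_L\zeta\cdot M}dp$.

*(d) The law of $\zeta$ is uniform.* By symmetry, $Z$ takes the same value at $M=1$ and $M=-1$. This forces equal weights on $\zeta=\pm1$.

Lemma 2 now gives (9). It follows that $\mathbb E[\zeta\cdot M]=\mathbb E\big[|M|u_n(\tau_L|M|)\big]\to m\,u_n(m\tau)$. Insert this in
$$D/N=\ell_0+\Lambda(b\tau_L)-b\tau_L\mathbb E[\zeta\cdot M]$$
and use (10) to obtain the limiting loss. ∎

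The optimal Ising VAE therefore uses one binary variable, with mean $\mathbb E[\zeta|s]=\tanh(\tau_LM)$. Any further latent coordinates are independent of the data given $\zeta$. The theorem also exposes a bias. At fixed $b$, a VAE trained at each temperature separately switches on where $m(T)^2=nb$. For the Ising model this is strictly below $T_c$.

We turn to smaller weights, and to a single network trained on pooled data. We write $D_T$, $R_T$ and $\mathbb E_T$ when the network is evaluated on samples at temperature $T$.

**Theorem 4.** *Let the data be pooled over admissible temperatures, and let $L\to\infty$.*

*(i) If $R=o(N)$, then at each of these temperatures*
$$\frac{D_T}N\ge\ell_*(m(T))+\frac1{2N}\sum_i\mathbb E_T|a_i(z)-M|^2-o(1). \tag{11}$$

*(ii) Suppose that $\beta\to\infty$, $\beta/N\to0$, and $\mathcal L$ is within $o(N)$ of its minimum. Then at each of these temperatures*
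$$\frac{D_T}N\to\ell_*(m(T)),\qquad\frac1N\sum_i\mathbb E_T|a_i(z)-M|^2\to0. \tag{12}$$
*This accuracy in $\mathcal L$ is attained by a Gaussian VAE with $n$ latent variables and a linear encoder.*

*Proof.* (i) We use the standard device of conditioning on corridors between cubes. Colour the sites with $(4r+3)^d$ colours, so that sites of equal colour have sup-distance greater than $2r+1$. Fix a colour class $A$, and let $s_{\rm out}$ denote the spins outside $\bigcup_{i\in A}B_i$. Under $\mu_T$, given $s_{\rm out}$, the spins $s_i$ with $i\in A$ are independent with means $\eta_i$.

For $i\in A$, put $\xi_i=\mathbb E_T[s_i|z,s_{\rm out}]$ and $v_i=\xi_i-\eta_i$. Define
$$f=\sum_{i\in A}\big[v_i\cdot(s_i-\eta_i)-\tfrac12|v_i|^2\big].$$
At fixed $z$ and $s_{\rm out}$, Hoeffding's lemma bounds the conditional $\mu_T$-mean of $e^f$ by one. On the other hand, $\mathbb E_Tf=\frac12\sum_{i\in A}\mathbb E_T|v_i|^2$. Applying (5) and summing over colours gives
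$$\sum_i\mathbb E_T|\xi_i-\eta_i|^2\le2(4r+3)^dR_T . \tag{13}$$

The mixture weights are fixed, so $R_T=o(N)$. By (3) and (13), $N^{-1}\sum_i\mathbb E_T|\xi_i-M|^2$ vanishes as $L\to\infty$ and then $r\to\infty$. Since $\ell$ is affine in the spin, (4) gives
$$\mathbb E_T\ell(s_i,a_i)=\mathbb E_T\ell(\xi_i,a_i)\ge\mathbb E_T\ell_*(\xi_i)+\tfrac12\mathbb E_T|\xi_i-a_i|^2 .$$
Average over $i$. All vectors are bounded and $\ell_*$ is uniformly continuous, so we may replace $\xi_i$ by $M$ in the limit. As $|M|\to m$, we obtain (11).

(ii) Take $p=\mathcal N(0,I_n)$ and $q=\mathcal N(M/\sigma,I_n)$, with $\sigma^4=\beta/N$. Let each $a_i$ be the projection of $\sigma z$ onto a ball of fixed radius between $\max_Tm(T)$ and $1$. Then $\beta R/N\le\sigma^2/2\to0$. Also $a_i-M\to0$ in probability and the loss per site is bounded, so $D_T/N\to\ell_*(m(T))$.

Consequently, any VAE within $o(N)$ of the minimum has $\mathcal L/N$ at most the weighted average of $\ell_*(m(T))$, up to $o(1)$. It also has $R=O(N/\beta)=o(N)$, so (i) applies. Comparing the two bounds forces (12) at every temperature, and shows that the Gaussian VAE is within $o(N)$ of the minimum. ∎

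Equation (12) is a precise form of the two observations in [3]. The latent variable determines the magnetization of each sample, and the reconstruction loss drops at $T_c$.

In two dimensions the limiting loss is explicit. It equals $\ln2$ for $T\ge T_c$. Below $T_c$ it is the binary entropy of
$$\tfrac12\Big[1+\big(1-\sinh^{-4}(2/T)\big)^{1/8}\Big].$$
Its drop is $m^2/2+O(m^4)$, which scales as $(T_c-T)^{1/4}$. The loss therefore has twice the critical exponent of the order parameter.

### B. XY Model

We complete the proofs by replacing the four marked steps.

*(a)* Write $k_i=h_i(\cos\phi_i,\sin\phi_i)$ with $h_i\ge0$, and expand
$$e^{k_i\cdot s_i}=\sum_{l\in\mathbb Z}I_l(h_i)\,e^{il(\theta_i-\phi_i)} .$$
The coefficients $I_l(h_i)$ are nonnegative, and so are all moments $\mathbb E\,e^{i\sum_jl_j\theta_j}$ [24]. Therefore $\mathbb Ee^{k\cdot s}\le\mathbb Ee^X$, where $X=\sum_ih_i\cos\theta_i$.

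By the Lee-Yang theorem for XY ferromagnets [25], the even entire function $\mathbb Ee^{tX}$ has only imaginary zeros $\pm it_j$. Following Newman [26], we use its Hadamard factorization:
$$\mathbb Ee^X=\prod_j(1+t_j^{-2})\le\exp\sum_jt_j^{-2}=\exp\big(\tfrac12\mathbb EX^2\big).$$
Since $\mathbb EX^2=\sum_{ij}c_{ij}h_ih_j\le\lambda_1|k|^2$, this proves (7).

*(b)* The bound $|g_i|\le1$ holds by definition.

*(c)* Let $j_l$ be the positive zeros of the Bessel function $J_0$. The product formula $I_0(x)=\prod_l(1+x^2/j_l^2)$ gives
$$\frac{\varphi'(t)}t=\sum_l\frac{2m^2}{j_l^2+m^2t^2}-b .$$
The right side has negative derivative for $t>0$. It decreases from $m^2/2-b>0$ to $-b$. This gives a unique nondegenerate maximum $\tau$, with $b\tau=m\,u_2(m\tau)<1$.

*(d)* On configurations with $|M|=1$, $Z$ does not depend on the angle of $M$. Up to a constant factor, its $l$-th Fourier coefficient is $I_l(\tau_L)>0$ times the $l$-th Fourier coefficient of the law of $\zeta$. So this law is uniform on the circle. ∎

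In the ordered phase of the three-dimensional model, the optimal latent space in Theorem 3 is thus a circle. The encoder is a von Mises distribution centred on the direction of $M$. In the regime of Theorem 4, the reconstruction loss per site tends to $(1-m^2)/2$.

In two dimensions the outcome is different. There is a Kosterlitz-Thouless temperature $0<T_{\rm KT}<\infty$ [27]. Correlations in the free infinite-volume state decay exponentially above it, and are at least $\mathrm{const}/|x|$ at and below it.

**Corollary.** *For the two-dimensional XY model, in the setting of Theorem 4(ii), $D_T/N\to1/2$ at every temperature. The collapse threshold of Theorem 1 stays bounded as $L\to\infty$ if $T>T_{\rm KT}$, and diverges if $T\le T_{\rm KT}$.*

*Proof.* The first claim is (12) with $m=0$. The threshold is $\lambda_1=\sum_xc_{0x}$. Ginibre's inequality [24] bounds torus correlations from below by those of any free box inside the torus. So $\lambda_1\to\infty$ for $T\le T_{\rm KT}$.

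For $T>T_{\rm KT}$, exponential decay provides a free box $B$ with $\sum_{y\in\partial B}\langle s_0\cdot s_y\rangle_B<1$. The Lieb-Rivasseau inequality [28] states that, for $x$ outside $B$,
$$c_{0x}\le\sum_{y\in\partial B}\langle s_0\cdot s_y\rangle_B\,c_{yx}.$$
Iterating it gives exponential decay on the torus, uniformly in $L$. ∎

### C. Gauge Theory

The collapse threshold does not detect every transition either. Consider $\mathbb Z_2$ gauge theory, whose Ising variables sit on the links of the torus. For $d\ge3$ it has a deconfinement transition [29].

By gauge invariance, links with no common endpoints carry independent uniform signs. The links split into $2d$ such families, according to their direction and the parity of their position in that direction. For each family $A$, apply (5) to $f=\sum_{e\in A}[g_es_e-\Lambda(g_e)]$, for which $\int e^fd\mu=1$. Summing over the families gives
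$$D\ge D_0-2dR .$$
For $\beta>2d$, every optimal VAE on the link variables is therefore collapsed, at every coupling and every lattice size.

## V. Conclusion

We have characterized the optimal variational autoencoder for the Ising and XY models at large Kullback-Leibler weight. PCA gives its exact global collapse threshold at each temperature. For weights proportional to the volume, its encoder is exactly a function of the magnetization, with the explicit form (9). For weights between order one and the volume, its reconstruction loss per site converges to $\ell_*(m(T))$. This proves the identification of latent variable and order parameter proposed in [3], and shows that the proposed universality of the reconstruction loss fails in this regime.

The results concern the population loss with a site-by-site decoder, and do not address finite samples or the convergence of training. Theorems 2 and 3 optimize over all encoders, whereas Theorems 1 and 4 also cover the usual Gaussian ones. The constants in (8) are not optimized, so Theorems 2 and 3 give no guarantee at the lattice sizes simulated in [3]. Two natural next cases are weights of order one, where the rate can be extensive, and weights of order $\lambda_1$ at the critical point.
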